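\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Viscosity solutions of path-dependent PDEs and IPDEs:
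comparison holds exactly when the martingale problem is well posed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We study path-dependent integro-PDEs on the Skorokhod space whose drift, diffusion matrix and L\'evy kernel are bounded and continuous, with no ellipticity and no modulus of continuity. We prove that a semicontinuous functional is a viscosity subsolution, in the sense of Crandall and Lions, if and only if it satisfies a submartingale inequality under some solution of the associated controlled martingale problem. It follows that the comparison principle for a linear equation is \emph{equivalent} to the well-posedness of its martingale problem. Under this condition, monotone semilinear equations have a unique viscosity solution. It coincides with the decoupled mild solution of Barrasso and Russo, and therefore determines both components of the associated BSDE. For Bellman equations we find the largest subsolution and the smallest supersolution, and we prove comparison for Lipschitz coefficients with controlled degenerate diffusion and controlled jumps. The comparison results also apply to Markovian equations.

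\bigskip
{\bf MSC 2020} Classification. 60H30; 35D40; 35R09; 35R15;\\ 60J76; 49L25.

\section{Introduction}

This paper concerns terminal value problems on the space of cadlag paths, of the semilinear form
\begin{equation}\label{semi}
Du+Lu+f(\cdot,\cdot,u,\Gamma(u,X))=0,\qquad u(T,\cdot)=\xi,
\end{equation}
and of the fully nonlinear form
\begin{equation}\label{bell}
Du+\sup_{a\in A}\big(L^au+\ell^a\big)=0,\qquad u(T,\cdot)=\xi .
\end{equation}
Here $X$ is the canonical process, and $D$, $\nabla$ are the horizontal and vertical derivatives of Dupire \cite{Dup}. With $\delta_zu(t,\omega):=u(t,\omega+z\one_{[t,\infty)})-u(t,\omega)$ and a truncation function $\chi$,
\begin{align}
Lu&=b\cdot\nabla u+\tfrac12{\rm Tr}(c\nabla^2u)+\int\big(\delta_zu-\chi(z)\cdot\nabla u\big)F(dz),\nonumber\\
\Gamma(u,X)&=c\nabla u+\int z\,\delta_zu\,F(dz).\label{Gamma}
\end{align}
The triplet $(b,c,F)$ depends on time, on the past of the path and, in \eqref{bell}, on $a$. We assume that it is bounded and continuous. The matrix $c$ may degenerate and the kernel $F$ may have infinite mass.

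There are two quite different ways to interpret \eqref{semi} when it has no smooth solution. The \emph{decoupled mild solutions} of Barrasso and Russo \cite{BR} start from the assumption that the martingale problem for $L$ is well posed. They describe both components $(Y,Z)$ of the associated BSDE as functionals of the path. Finding $Z$ is the \emph{identification problem}, which viscosity methods had left unsolved \cite[Remark 5.33]{BR}. \emph{Viscosity solutions} in the sense of Crandall and Lions are defined by touching with smooth functionals, and involve no probability. Their uniqueness is usually proved by doubling variables or by smooth approximation, and both methods need quantitative regularity of the coefficients.

We show that these two theories apply to the same operators and, for monotone equations, have the same solutions. The results are the following.
\begin{enumerate}
\item A bounded upper semicontinuous $u$ is a viscosity subsolution of \eqref{bell} if and only if, for every initial condition $(s,\eta)$ and every $t\ge s$, some solution of the controlled martingale problem satisfies $u(s,\eta)\le \E[u(t,X)+\int_s^t\ell\,dr]$ (Theorem \ref{main}).
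\item The comparison principle holds for $Du+Lu=0$ if and only if the martingale problem for $L$ is well posed (Theorem \ref{linear}).
\item If that problem is well posed, the jumps are bounded, and $f$ is Lipschitz and keeps the equation monotone, then comparison holds for \eqref{semi}. The unique viscosity solution is the decoupled mild solution (Theorem \ref{semilinear}).
\item The largest subsolution of \eqref{bell} is the value of the weak control problem. If the martingale problem is well posed for each fixed $a$, the smallest supersolution is the value over step controls (Theorem \ref{gap}). For Lipschitz coefficients the two agree and comparison holds (Theorem \ref{lip}).
\end{enumerate}
Thus, within our continuity assumptions, every weak uniqueness theorem gives a comparison principle. We do not treat unbounded coefficients, or equations that are non-convex in the second order terms.

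The idea behind the first result is a separation argument. Being a solution of the martingale problem amounts to countably many linear constraints on a probability. Suppose that finitely many of them were incompatible with the submartingale inequality. A separating hyperplane would then produce a smooth supersolution that lies above $u$ at the terminal time and below $u$ at $(s,\eta)$, which the viscosity property forbids. So we obtain finitely supported measures that satisfy more and more of the constraints. They are not laws of semimartingales, and the main difficulty is to make them tight for the Skorokhod topology. We do this by adding constraints given by explicit smooth supersolutions, which are large on paths that make two sizeable moves in a short time (Proposition \ref{barriers}).

On continuous paths, Crandall--Lions solutions were shown to be unique by Cosso and Russo \cite{CR} for the heat equation. Zhou \cite{Zhou} and Cosso, Gozzi, Rosestolato and Russo \cite{CGRR} treated Bellman equations, and Tang and Zhou \cite{TZ} treated more general nonlinearities. These works assume Lipschitz coefficients, as do recent applications such as \cite{CrF}. A different notion, in which test functionals are tangent in mean, was introduced in \cite{EKTZ}. Its link with submartingales is developed in \cite{RTZ}, and Keller \cite{Kel} extended it to semilinear equations with jumps. In that notion the underlying probability is part of the definition. We know of no earlier comparison principle for Crandall--Lions solutions of second order path-dependent equations with jumps.

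For Markovian equations, the link between subsolutions and submartingales goes back to Lions \cite{Lions} in the Lipschitz case. General comparison theorems for nonlocal equations require a L\'evy--It\^o structure \cite{BI} or a Lipschitz condition on the kernel in a transport distance \cite{GMS}. That comparison implies uniqueness for the martingale problem was shown in \cite{BS,CK}. We have not seen the converse stated, even in the Markovian case.

Several of our tools are borrowed. The separation argument is a path space relative of the convex duality of Fleming and Vermes \cite{FV} and of the existence proof in \cite[Theorem 4.5.4]{EK}. The smoothing of a running maximum, and its use in the variational principle of Borwein and Preiss \cite{BP}, are due to Zhou \cite{Zhou}. The approximation of relaxed controls follows \cite{EHJ}.

Section \ref{S2} fixes the notations. Section \ref{S3} introduces the operators, the viscosity solutions and the controlled martingale problem. Section \ref{S4} proves the characterization of subsolutions, and Section \ref{S5} derives the comparison principles. The smooth supersolutions are constructed in the Appendix.

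\section{Basic vocabulary and Notations}\label{S2}

We fix $T>0$ and $d\ge1$. The space $C^2_b(\R^d)$ carries its usual norm $\|\cdot\|_{C^2}$. We write $\cP(A)$ for the set of probability measures on $A$, and we set $\rho(r):=r^2/(1+r^2)$. The letter $C$ denotes constants that may change from line to line.

$\Omega$ is the set of cadlag paths $\R_+\to\R^d$ that are constant on $[T,\infty)$. With the Skorokhod $J_1$ topology it is a Polish space. We write $X$ for the canonical process, $\cF^o_t:=\sigma(X_r,r\le t)$, $\omega^t:=\omega_{\cdot\wedge t}$ and $\|\omega\|:=\sup_r|\omega_r|$. The set
\[
\Lambda:=\{(t,\omega)\in[0,T]\times\Omega:\ \omega=\omega^t\}
\]
is closed in $[0,T]\times\Omega$, and we put $\Lambda^s:=\Lambda\cap\{t\ge s\}$. A function on $\Lambda$ is called a \textbf{functional}, and is extended by $u(t,\omega):=u(t,\omega^t)$. Borel functionals are the same as progressively measurable processes \cite[Proposition 5.2]{BR}.

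Continuity and semicontinuity (usc, lsc) refer to the Skorokhod topology unless we say otherwise. We also use the finer, complete metric
\[
d_\infty((t,\omega),(t',\omega')):=|t-t'|+\|\omega-\omega'\|\quad\text{on }\Lambda .
\]
The map $(t,\omega)\mapsto\omega_t$ is continuous on $\Lambda$. The map $\omega\mapsto\omega^t$ is continuous at every path that does not jump at $t$. Hence $\omega\mapsto\int_s^Th(r,\omega)dr$ is continuous for every bounded continuous functional $h$.

We recall two facts about bounded functions on a metric space. A usc function is a decreasing limit of bounded continuous ones. If a usc function lies below an lsc one, some continuous function lies between them.

\section{Fundamental tools}\label{S3}

\subsection{Operators and test functionals}

We fix a bounded continuous $\chi:\R^d\to\R^d$ that equals the identity near $0$, and a compact metric space $A$. We are given a Borel map $(t,\omega,a)\mapsto(b,c,F)$ from $\Lambda\times A$ to L\'evy triplets. For $g\in C^2_b(\R^d)$ we set, with $x=\omega_t$,
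\begin{align*}
L^ag(t,\omega):={}&b\cdot\nabla g(x)+\tfrac12{\rm Tr}(c\nabla^2g(x))\\
&+\int\big(g(x+z)-g(x)-\chi(z)\cdot\nabla g(x)\big)F(dz).
\end{align*}
When $A$ is a singleton we drop the index $a$. The next hypothesis is in force throughout the paper.

\begin{hypothesis}\label{H}\
\begin{enumerate}
\item $|b|+|c|+\int(|z|^2\wedge1)F(dz)$ is bounded, and $F(|z|>R)\to0$ as $R\to\infty$, uniformly on $\Lambda\times A$.
\item For every $g\in C^2_b(\R^d)$, the map $(t,\omega,a)\mapsto L^ag(t,\omega)$ is continuous.
\end{enumerate}
\end{hypothesis}

Item 1 gives $|L^ag|\le C\|g\|_{C^2}$. Splitting the integral at $|z|=\sqrt R$, it also gives numbers $\eps_R$, $R\ge1$, tending to $0$ as $R\to\infty$, such that
\begin{equation}\label{epsR}
|L^ag|\le M\eps_R\quad\text{if }\ {\rm osc}\,g\le M\ \text{ and }\ |\nabla g|,|\nabla^2g|\le M/R .
\end{equation}

The \textbf{section} of a functional $\varphi$ at $(t,\omega)\in\Lambda$ is the function
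\[
\varphi_{t,\omega}(x):=\varphi\big(t,\omega+(x-\omega_t)\one_{[t,\infty)}\big),\qquad x\in\R^d.
\]
Its derivatives at $x=\omega_t$ are denoted $\nabla\varphi(t,\omega)$ and $\nabla^2\varphi(t,\omega)$. For $t<T$, $D\varphi(t,\omega)$ is the right derivative at $t$ of $r\mapsto\varphi(r,\omega)$.

\begin{definition}\label{test}
For $s<T$, the space $\cT^s$ of \textbf{test functionals} consists of the Borel maps $\varphi:\Lambda^s\to\R$ with the following properties.
\begin{enumerate}
\item $\varphi,D\varphi,\nabla\varphi,\nabla^2\varphi$ exist, and are bounded and $d_\infty$-continuous.
\item $|\nabla\varphi(r,\omega)-\nabla\varphi(t,\omega)|\le C(r-t)$ for $(t,\omega)\in\Lambda^s$ and $r\in[t,T]$.
\item For each $(t,\omega)\in\Lambda^s$ with $t<T$, the sections $\varphi_{t',\omega'}$ converge in $C^2_b(\R^d)$ as $(t',\omega')\to(t,\omega)$ for $d_\infty$ with $t'>t$.
\end{enumerate}
For $\varphi\in\cT^s$ we set $L^a\varphi(t,\omega):=(L^a\varphi_{t,\omega})(t,\omega)$ and $\cA^a\varphi:=D\varphi+L^a\varphi$.
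\end{definition}

For instance, let $\kappa$ be a bounded continuous functional. Then $\int_s^t\kappa(r,\omega)dr$ belongs to $\cT^s$, has constant sections, and has horizontal derivative $\kappa$.

\subsection{Viscosity solutions}

To equations \eqref{semi} and \eqref{bell} correspond the operators
\[
\cH[\varphi]=\cA\varphi+f(\cdot,\cdot,\varphi,\Gamma(\varphi,X))
\qquad\text{and}\qquad
\cH[\varphi]=\sup_{a\in A}(\cA^a\varphi+\ell^a).
\]
Here $\ell^a(t,\omega)=\ell(t,\omega,a)$, and $\ell$ is always bounded and continuous on $\Lambda\times A$.

\begin{definition}\label{visc}
A bounded usc functional $u$ is a (viscosity) \textbf{subsolution} of $\cH[u]=0$ if the following holds. Whenever $t<T$, $\varphi\in\cT^t$, $u\le\varphi$ on $\Lambda^t$ and $u(t,\omega)=\varphi(t,\omega)$, we have
\[
\limsup_{(t',\omega')\to(t,\omega)}\cH[\varphi](t',\omega')\ge0 .
\]
The limit is taken in $(\Lambda^t,d_\infty)$, and the point $(t,\omega)$ itself is included. Bounded lsc \textbf{supersolutions} are defined symmetrically, by $u\ge\varphi$ and $\liminf\cH[\varphi]\le0$. A \textbf{solution} is both. The \textbf{comparison principle} holds if $u\le v$ for every subsolution $u$ and supersolution $v$ with $u(T,\cdot)\le v(T,\cdot)$.
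\end{definition}

\begin{remark}\label{Rvisc}\rm\
\begin{enumerate}
\item This is the Crandall--Lions definition, with extrema over later times as in \cite{Zhou}. The upper limit is the usual relaxation for a discontinuous operator. It is natural here because at a path that has just jumped, a vertical perturbation merges two jumps that the process would make separately.
\item Requiring the inequality at $(t,\omega)$ itself, or enlarging the class of test functionals, only reduces the set of subsolutions. Our comparison results therefore cover those variants too.
\item The definition is local in time. Suppose $u\le\varphi$ only for times in $[t,t+\delta]$. We may then replace $\varphi$ by $\alpha\varphi+(1-\alpha)\sup u$, where $\alpha$ is a smooth cutoff in time, equal to $1$ near $t$ and to $0$ after $t+\delta/2$.
\end{enumerate}
\end{remark}

\subsection{The controlled martingale problem}

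For a Borel map $m:\Lambda\to\cP(A)$, we write $L^m$, $\cA^m$, $\ell^m$ for the averages of $L^a$, $\cA^a$, $\ell^a$ with respect to $m(t,\omega)(da)$.

\begin{definition}
Let $(s,\eta)\in\Lambda$. A \textbf{control} starting in $(s,\eta)$ is a pair $(\P,m)$, where $\P\in\cP(\Omega)$ and $m$ is as above, such that $\P(X^s=\eta)=1$ and
\[
g(X_t)-\int_s^tL^mg(r,X)\,dr,\qquad t\in[s,T],
\]
is a $\P$-martingale for every $g\in C^2_b(\R^d)$. The set of these controls is $\cK(s,\eta)$. The \textbf{occupation measure} of $(\P,m)$ is the measure on $\Lambda\times A$ given by
\[
\mu:=\bar\P(dt,d\omega)\,m(t,\omega)(da),\qquad \bar\P:=\E^\P\int_s^T\delta_{(r,X^r)}\,dr .
\]
If $A$ is a singleton, $\P$ is called a solution of the \textbf{martingale problem}. The problem is \textbf{well posed} if it has exactly one solution $\P^{s,\eta}$ for each $(s,\eta)\in\Lambda$.
\end{definition}

We use the following standard properties of $(\P,m)\in\cK(s,\eta)$. The process $X$ is a semimartingale on $[s,T]$ whose characteristics have the $m$-averages of $(b,c,F)$ as densities \cite[Theorem II.2.42]{JS}. In particular it a.s.\ does not jump at a given time $t>s$. By items 1 and 2 of Definition \ref{test}, the functional It\^o formula \cite[Proposition 6.1]{CF} applies to $\varphi\in\cT^s$, in the form recalled in \cite[Theorem 5.17]{BR}. Compensating the jumps gives
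\begin{equation}\label{dynkin}
\E^\P[\varphi(t,X)]=\varphi(s,\eta)+\E^\P\int_s^t\cA^m\varphi(r,X)\,dr .
\end{equation}
Optional stopping with $g=\rho(|\cdot-\eta_s|)$ gives
\begin{equation}\label{small}
\P(\|X^t-\eta\|>\delta)\le C_\delta\,(t-s),
\end{equation}
where $C_\delta$ does not depend on the control or on $(s,\eta)$. Finally, the regular conditional laws given $\cF^o_t$ are a.s.\ controls starting in $(t,X^t)$, and concatenating a control with a Borel kernel of controls gives a control. The proofs of \cite[Section 6.1]{SV} apply without change.

\begin{notation}\rm
For $s<T$, $\cC^s$ is the countable family of functionals
\[
\varphi(t,\omega)=\alpha(t)\,\Pi(\omega)\,g(\omega_t)
\]
obtained as follows. We choose a rational $r\in(s,T)$. The function $\alpha$ ranges over a countable dense subset of $\{\alpha\in C^1([0,T]):\alpha=0\text{ on }[0,r]\}$. The function $g$ ranges over a countable dense subset of $C^2_c(\R^d)$. The factor $\Pi$ is a finite, possibly empty, product of integrals $\int_0^rh(q,\omega_q)dq$, with $h$ in a countable dense subset of $C_c([0,T]\times\R^d)$.

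These are test functionals that vanish for $t\le r$. The function $\cA^a\varphi=\Pi\,(\alpha'g(\omega_t)+\alpha L^ag)$ is bounded and continuous on $\Lambda\times A$.
\end{notation}

\begin{lemma}\label{closure}
Let $s_n\to s<T$, and let $\P_n\to\P$ weakly, with $\P(X^s=\eta)=1$. Let $\mu_n$ be measures on $\Lambda\times A$ with first marginals $\E^{\P_n}\int_{s_n}^T\delta_{(r,X^r)}dr$. Suppose that
\begin{equation}\label{approx}
\E^{\P_n}[\varphi(T,X)]-\int\cA^a\varphi\,d\mu_n\longrightarrow0\qquad\text{for all }\varphi\in\cC^s .
\end{equation}
Then a subsequence of $(\mu_n)$ converges weakly to the occupation measure of a control $(\P,m)\in\cK(s,\eta)$.
\end{lemma}

\begin{proof}
The first marginals converge to $\bar\P$, and $A$ is compact. So a subsequence converges to a measure $\mu$, which we disintegrate as $\bar\P(dt,d\omega)m(t,\omega)(da)$.

Let $M_t:=g(X_t)-\int_s^tL^mg\,dq$ and $e(t):=\E^\P[\Pi M_t]$. Passing to the limit in \eqref{approx} and integrating by parts gives $\int_r^T\alpha'(t)(e(T)-e(t))dt=0$. Since $e$ is right-continuous, it is constant on $[r,T]$. The products $\Pi$ generate $\sigma(X_q,q<r)$, so $\E^\P[M_T-M_r|\cF^o_t]=0$ for $t<r$. Letting $r\downarrow t$ shows that $M$ is a martingale. Item 1 of Hypothesis \ref{H} extends this to all $g\in C^2_b(\R^d)$, by density and truncation.
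\end{proof}

\begin{lemma}\label{compact}
Let $(s_n,\eta_n)\to(s,\eta)$ in $\Lambda$, and let $(\P_n,m_n)\in\cK(s_n,\eta_n)$. Along a subsequence, the laws $\P_n$ and the occupation measures converge weakly to those of a control in $\cK(s,\eta)$.
\end{lemma}

\begin{proof}
The laws of $X-X^{s_n}$ are tight, by item 1 of Hypothesis \ref{H} and \cite[Theorem VI.4.18]{JS}. By \eqref{small}, every limit vanishes on $[0,s]$, so it has no jump in common with $\eta$. Addition is continuous at such pairs of paths. Hence a subsequence of $(\P_n)$ converges to some $\P$ with $\P(X^s=\eta)=1$. If $s=T$ there is nothing more to prove. Otherwise \eqref{dynkin} gives \eqref{approx}, and Lemma \ref{closure} applies.
\end{proof}

\section{Subsolutions and the controlled martingale problem}\label{S4}

\subsection{Smooth supersolutions}

The next two statements are proved in the Appendix. The first is a bounded version of the gauge of \cite{Zhou}.

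\begin{lemma}\label{gauge}
For each $(s,\eta)\in\Lambda$ with $s<T$, there is $G\in\cT^s$ such that
\[
G(s,\eta)=0,\qquad \tfrac13\rho(\|\omega-\eta\|)^3\le G(t,\omega)\le1,\qquad DG=0 .
\]
The gradient $\nabla G(r,\omega^t)$ does not depend on $r\ge t$. The sections of $G$ are bounded in $C^2_b(\R^d)$ by a constant independent of $(s,\eta)$.
\end{lemma}

\begin{proposition}\label{barriers}
Let $(s,\eta)\in\Lambda$ with $s<T$. There is a sequence $(\Phi_j)$ in $\cT^s$, with $\cA^a\Phi_j\le0$ for all $a$ and $j$, that has the following property. Let $(\P_n)$ be any sequence in $\cP(\Omega)$ such that
\begin{equation}\label{barr}
\limsup_n\E^{\P_n}[\Phi_j(T,X)]\le\Phi_j(s,\eta)\qquad\text{for all }j .
\end{equation}
Then $(\P_n)$ is tight, and all its limit points satisfy $\P(X^s=\eta)=1$.
\end{proposition}

The following lemma is the only place in this section where we draw a consequence from the viscosity property.

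\begin{lemma}\label{partial}
Let $u$ be a subsolution of \eqref{bell}. Let $\psi\in\cT^s$ satisfy $\cA^a\psi+\ell^a\le0$ for all $a$, and $u(T,\cdot)\le\psi(T,\cdot)$. Then $u\le\psi$ on $\Lambda^s$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\eps>0$ and $p_0\in\Lambda^s$ such that $w:=u-\psi-\eps(T-t)$ is positive at $p_0$. The functional $w$ is bounded and $d_\infty$-usc, and $w\le0$ at time $T$. Let $C_1$ bound $|\cA^aG|$ for all the gauges of Lemma \ref{gauge}. Choose $\delta_i>0$ with $C_1\sum_i\delta_i\le\eps/2$ and $\sum_i\delta_i\le 1$.

We define points $p_n=(t_n,\omega_n)$ inductively. Let $G_i$ be the gauge centred at $p_i$, and let $w_n:=w-\sum_{i\le n}\delta_iG_i$ on $\Lambda^{t_n}$. Choose $p_{n+1}\in\Lambda^{t_n}$ with
\[
w_n(p_{n+1})\ge w_n(p_n)\qquad\text{and}\qquad w_n(p_{n+1})\ge\sup_{\Lambda^{t_n}}w_n-2^{-n}\delta_{n+1}.
\]
Since $w_{n+1}(p_{n+1})=w_n(p_{n+1})$, the numbers $w_n(p_n)$ increase to some $w_*\ge w(p_0)>0$. In particular all $t_n<T$. For $k>n$,
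\[
w_n(p_{n+1})\le w_k(p_k)\le\sup_{\Lambda^{t_n}}w_n-\delta_{n+1}G_{n+1}(p_k),
\]
so $G_{n+1}(p_k)\le2^{-n}$. Thus the paths $\omega_n$ are uniformly Cauchy. The times $t_n$ are non-decreasing, so $p_n$ converges for $d_\infty$ to some $p_*=(t_*,\omega_*)$.

Let $w_\infty:=w-\sum_i\delta_iG_i$ on $\Lambda^{t_*}$. By upper semicontinuity $w_n(p_*)\ge w_*$ for every $n$, so $w_\infty(p_*)\ge w_*>0$ and $t_*<T$. On $\Lambda^{t_*}$ we also have $w_\infty\le w_n(p_{n+1})+2^{-n}\delta_{n+1}$ for every $n$, so $w_\infty\le w_*$. Therefore
\[
\varphi:=\psi+\eps(T-t)+\sum_i\delta_iG_i+w_*\ \in\ \cT^{t_*}
\]
touches $u$ from above at $p_*$. But $\cA^a\varphi+\ell^a\le-\eps/2$ everywhere and for all $a$. This contradicts Definition \ref{visc}.
\end{proof}

\subsection{The characterization of subsolutions}

\begin{theorem}\label{main}
Assume Hypothesis \ref{H}, and let $u$ be a bounded usc functional. The following are equivalent.
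\begin{enumerate}
\item $u$ is a subsolution of $Du+\sup_a(L^au+\ell^a)=0$.
\item For every $(s,\eta)\in\Lambda$ and $t\in[s,T]$, there is $(\P,m)\in\cK(s,\eta)$ such that
\begin{equation}\label{sub}
u(s,\eta)\le\E^\P\Big[u(t,X)+\int_s^t\ell^m(r,X)\,dr\Big].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 2 implies item 1.} Let $\varphi$ touch $u$ from above at $(s,\eta)$. Suppose that $\cH[\varphi]\le-\eps$ on a $d_\infty$-ball of radius $2\delta$ around that point. For $0<t-s<\delta$, take the control given by \eqref{sub}. By \eqref{dynkin} and \eqref{small},
\[
0\le\E^\P\int_s^t(\cA^m\varphi+\ell^m)(r,X)\,dr\le(t-s)\big(-\eps+CC_\delta(t-s)\big).
\]
This is false for $t$ close to $s$.

\smallskip
\emph{Item 1 implies item 2.} We first treat $s<t=T$. Enumerate $\cC^s$ as $(\varphi_i)$, and let $(\Phi_j)$ be given by Proposition \ref{barriers}. Let $S$ be the set of pairs $(\omega,a_\cdot)$, where $\omega\in\Omega$ and $a_\cdot:[s,T]\to A$ is Borel. On $S$ define the bounded functions
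\begin{align*}
J&:=u(T,\omega)+\int_s^T\ell^{a_r}(r,\omega)dr-u(s,\eta),\\
M_i&:=\varphi_i(T,\omega)-\int_s^T\cA^{a_r}\varphi_i(r,\omega)dr,\\
B_j&:=\Phi_j(T,\omega)-\Phi_j(s,\eta).
\end{align*}
We claim that for every $n$ there is a finitely supported probability $\Q_n$ on $S$ with
\begin{equation}\label{claim}
\E^{\Q_n}J\ge-\tfrac1n,\qquad|\E^{\Q_n}M_i|\le\tfrac1n,\qquad\E^{\Q_n}B_j\le\tfrac1n\qquad(i,j\le n).
\end{equation}

Suppose that this fails for some $n$. Consider the closed convex hull in $\R^{2n+1}$ of the range of $(J,(M_i)_{i\le n},(B_j)_{j\le n})$. It is compact, and it does not meet the cone $[0,\infty)\times\{0\}^n\times(-\infty,0]^n$. By strict separation there are $\lambda_0\ge0$, $\lambda_i\in\R$, $\lambda'_j\ge0$ and $\eps>0$ with
\begin{equation}\label{sep}
\lambda_0J-\sum_{i\le n}\lambda_iM_i-\sum_{j\le n}\lambda'_jB_j\le-\eps\qquad\text{on }S.
\end{equation}
Since $J$ is bounded, we may increase $\lambda_0$ slightly and decrease $\eps$. After normalizing, we may thus assume that $\lambda_0=1$. Put
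\[
\varphi:=\sum_{i\le n}\lambda_i\varphi_i,\qquad\Phi:=\sum_{j\le n}\lambda'_j\Phi_j,\qquad\kappa:=\max_{a\in A}(\cA^a\varphi+\ell^a).
\]
The functional $\kappa$ is bounded and continuous. Hence
\[
\psi(t,\omega):=u(s,\eta)-\eps+\varphi(t,\omega)-\int_s^t\kappa(r,\omega)dr+\Phi(t,\omega)-\Phi(s,\eta)
\]
belongs to $\cT^s$, and $\cA^a\psi+\ell^a\le0$ for all $a$. Given $\omega$, choose $a_r$ as a Borel function of $r$ that attains the maximum in $\kappa(r,\omega)$. For this choice, \eqref{sep} says that $u(T,\omega)\le\psi(T,\omega)$. Lemma \ref{partial} now gives $u(s,\eta)\le\psi(s,\eta)=u(s,\eta)-\eps$. This contradiction proves the claim.

Let $\P_n$ be the law of $\omega$ under $\Q_n$, and let $\mu_n:=\E^{\Q_n}\int_s^T\delta_{(r,\omega^r,a_r)}dr$. The last condition in \eqref{claim} gives \eqref{barr}, and the second gives \eqref{approx}. By Proposition \ref{barriers} and Lemma \ref{closure}, a subsequence of $(\P_n,\mu_n)$ converges to the law $\P$ and the occupation measure $\mu$ of a control in $\cK(s,\eta)$. Since $u(T,\cdot)$ is usc, the first condition in \eqref{claim} gives
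\[
u(s,\eta)\le\limsup_n\Big(\E^{\P_n}[u(T,X)]+\int\ell\,d\mu_n\Big)\le\E^\P[u(T,X)]+\int\ell\,d\mu .
\]
This is \eqref{sub} for $t=T$.

It remains to treat $t<T$. Fix $a_0\in A$. The zero functional is a subsolution of $Du+L^{a_0}u=0$. By what we have just proved, the martingale problem for $L^{a_0}$ therefore has a solution from every point. By Lemma \ref{compact} and \cite[Lemma 12.1.8 and Theorem 12.1.10]{SV}, these solutions admit a Borel selection. This settles the case $t=s$. If $s<t<T$, item 3 of Remark \ref{Rvisc} shows that $u$ is also a subsolution for the horizon $t$. We apply the result with $t$ in place of $T$, and extend the control to $[t,T]$ by concatenation with the selection.
\end{proof}

For $\xi\in C_b(\Omega)$ we define the value of the weak control problem,
\begin{equation}\label{V}
V^\xi(s,\eta):=\sup_{(\P,m)\in\cK(s,\eta)}\E^\P\Big[\xi+\int_s^T\ell^m(r,X)\,dr\Big].
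\end{equation}

\begin{corollary}\label{largest}
$V^\xi$ is the largest subsolution $u$ of \eqref{bell} with $u(T,\cdot)\le\xi$, and $V^\xi(T,\cdot)=\xi$.
\end{corollary}

\begin{proof}
We have seen that $\cK(s,\eta)$ is not empty. By Lemma \ref{compact}, the supremum in \eqref{V} is attained and $V^\xi$ is usc. Conditioning an optimal control on $\cF^o_t$ shows that $V^\xi$ satisfies \eqref{sub}, so it is a subsolution. Inequality \eqref{sub} with $t=T$ shows that it dominates all the others.
\end{proof}

\section{Comparison for path-dependent PDEs and IPDEs}\label{S5}

\subsection{Linear equations}

\begin{theorem}\label{linear}
Assume Hypothesis \ref{H}, with $A$ a singleton. The following are equivalent.
\begin{enumerate}
\item The martingale problem for $L$ is well posed.
\item The comparison principle holds for $Du+Lu+\ell=0$, for every bounded continuous $\ell$.
\item The comparison principle holds for $Du+Lu=0$.
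\end{enumerate}
\end{theorem}

\begin{proof}
Assume item 1. Let $u$ be a subsolution and $v$ a supersolution with $u(T,\cdot)\le v(T,\cdot)$. Then $-v$ is a subsolution of the equation with source $-\ell$. Theorem \ref{main}, applied to $u$ and to $-v$, can only produce the law $\P^{s,\eta}$. Hence
\[
u(s,\eta)\le\E^{s,\eta}\Big[u(T,X)+\int_s^T\ell\,dr\Big]\le\E^{s,\eta}\Big[v(T,X)+\int_s^T\ell\,dr\Big]\le v(s,\eta).
\]
Item 2 contains item 3. Finally assume item 3, and take $\ell=0$. By Corollary \ref{largest}, $V^\xi$ is a subsolution and $-V^{-\xi}$ is a supersolution, both with terminal value $\xi$. Comparison gives $\max_\P\E^\P\xi\le\min_\P\E^\P\xi$, where $\P$ ranges over the solutions starting in $(s,\eta)$. As $\xi\in C_b(\Omega)$ is arbitrary, there is only one such solution.
\end{proof}

\subsection{Semilinear equations and decoupled mild solutions}

In this subsection there is a single operator $L$.

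\begin{hypothesis}\label{Hsemi}\
\begin{enumerate}
\item The martingale problem for $L$ is well posed.
\item There is $\bar\gamma\ge0$ such that every $F(t,\omega,\cdot)$ is carried by $\{|z|\le\bar\gamma\}$, and $\chi(z)=z$ on that ball.
\item $f:\Lambda\times\R\times\R^d\to\R$ is continuous, $f(\cdot,\cdot,0,0)$ is bounded, and
\[
|f(t,\omega,y,\zeta)-f(t,\omega,y',\zeta')|\le K_0|y-y'|+K|\zeta-\zeta'|,\qquad K\bar\gamma<1 .
\]
\end{enumerate}
\end{hypothesis}

Items 1 and 2 correspond to the setting of \cite[Section 5]{BR}, except that $F$ may have infinite mass. By \eqref{Gamma}, the condition $K\bar\gamma<1$ makes $\cH[\varphi]$ increasing in the nonlocal values $\delta_z\varphi$. Viscosity methods need a condition of this kind, see \cite{BBP}. It is void when there are no jumps.

By Lemma \ref{compact}, $\P^{s,\eta}$ depends continuously on $(s,\eta)$. Its conditional law given $\cF^o_t$ is $\P^{t,X^t}$. Since $(r,X^r)\to(t,X^t)$ as $r\downarrow t$, the same is true given $\cF^o_{t+}$. So $(\P^{s,\eta})$ is a progressive path-dependent canonical class that satisfies \cite[Hypothesis 3.4]{BR}. The operator $L$, acting on polynomials of degree at most two in $X_t$, is a weak generator of this class, and $\Gamma(X,X)$ is bounded. Proposition 4.10 and Theorem 4.19 of \cite{BR} therefore give the following. We write $M^X$ for the martingale part of $X$.

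\begin{proposition}[\cite{BR}]\label{mild}
Let $\xi\in C_b(\Omega)$. There are Borel functionals $Y$ and $Z=(Z^1,\dots,Z^d)$, square integrable for every $\bar\P^{s,\eta}$, such that for all $(s,\eta)$ and $i$, with $\hat f:=f(\cdot,\cdot,Y,Z)$,
\begin{equation}\label{IP}
\begin{aligned}
Y(s,\eta)&=\E^{s,\eta}\Big[\xi+\int_s^T\hat f(r,X)\,dr\Big],\\
Y(s,\eta)\eta^i_s&=\E^{s,\eta}\Big[\xi X^i_T-\int_s^T\big(Z^i+Yb^i-X^i_r\hat f\big)(r,X)\,dr\Big].
\end{aligned}
\end{equation}
The functional $Y$ is unique, and $Z$ is unique up to sets that are null for every $\bar\P^{s,\eta}$. Under $\P^{s,\eta}$, the process $Y(t,X)+\int_s^t\hat f\,dr$ has a version $M$ that is a cadlag square integrable martingale, and $\langle M,M^X\rangle=\int_s^\cdot Z(r,X)dr$.
\end{proposition}

The functional $Y$ is the \textbf{decoupled mild solution} of \eqref{semi}, and $(Y,Z)$ solves the identification problem.

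\begin{theorem}\label{semilinear}
Assume Hypotheses \ref{H} and \ref{Hsemi}. Then the comparison principle holds for \eqref{semi}. For every $\xi\in C_b(\Omega)$, the decoupled mild solution is bounded and continuous, and it is the unique viscosity solution with terminal value $\xi$.
\end{theorem}

In particular a viscosity solution always determines, through \eqref{IP}, the second component $Z$ of the BSDE.

For the proof we use the family $L^\theta:=L+\theta\cdot\Gamma(\cdot,X)$, indexed by the ball $|\theta|\le K$. Its triplet is
\[
\Big(b+c\theta+\int z\,(\theta\cdot z)F(dz),\quad c,\quad(1+\theta\cdot z)F(dz)\Big).
\]
It satisfies Hypothesis \ref{H}. Indeed $\Gamma(g,X^i)=L(gx^i)-gLx^i-x^iLg$, and since the jumps are bounded, $x^i$ can locally be replaced by a function in $C^2_b(\R^d)$. As $L^\theta$ is affine in $\theta$, we may replace any $m$ by its barycentre, which is a Borel functional $\theta$ with $|\theta|\le K$.

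\begin{lemma}\label{girsanov}
Fix $(s,\eta)$. For each Borel functional $\theta$ with $|\theta|\le K$, there is exactly one law $\Q^\theta$ such that $(\Q^\theta,\theta)$ is a control for this family starting in $(s,\eta)$. Its density with respect to $\P^{s,\eta}$ is bounded in $L^2$, uniformly in $\theta$. For $t\in[s,T]$,
\begin{equation}\label{YQ}
Y(s,\eta)=\E^{\Q^\theta}\Big[Y(t,X)+\int_s^t(\hat f-\theta\cdot Z)(r,X)\,dr\Big].
\end{equation}
\end{lemma}

\begin{proof}
We evaluate $\theta$ on the path stopped strictly before the current time. This makes it predictable and changes it only on a Lebesgue null set of times. The martingale $N:=\int_s^\cdot\theta\cdot dM^X$ has a bounded predictable bracket and jumps at least $-K\bar\gamma>-1$. So its stochastic exponential $\mathcal E(N)$ is a positive martingale, bounded in $L^2$ uniformly in $\theta$. By Girsanov's theorem \cite[Theorem III.3.24]{JS}, $\Q^\theta:=\mathcal E(N)_T\P^{s,\eta}$ has the required characteristics.

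Conversely, let $(\Q,\theta)$ be a control. Under $\Q$, let $N'$ be the sum of $-\int\theta\cdot dX^c$ and of the compensated jump integral of $(1+\theta\cdot z)^{-1}-1$. Again $\mathcal E(N')$ is a positive martingale. By the same theorem, $\mathcal E(N')_T\Q$ solves the martingale problem for $L$, so it equals $\P^{s,\eta}$. A direct computation gives $N+N'+[N,N']=0$, that is $\mathcal E(N)\mathcal E(N')=1$. Hence $\Q=\Q^\theta$.

Finally $\langle M,N\rangle=\int\theta\cdot Z\,dr$, so $M-\int\theta\cdot Z\,dr$ is a local martingale under $\Q^\theta$. Its supremum is in $L^2(\P^{s,\eta})$, hence in $L^1(\Q^\theta)$. This gives \eqref{YQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semilinear}]
Multiplying the unknown by $e^{-K_0t}$ preserves both notions of solution and the constant $K$. After this change, and after doubling $K_0$, we may assume that $f$ is non-decreasing in $y$. The change $u\mapsto-u$, $f(y,\zeta)\mapsto-f(-y,-\zeta)$ preserves all the assumptions and exchanges subsolutions and supersolutions.

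The functional $Y$ is bounded. To see this, choose $\theta$ with $\theta\cdot Z=\hat f-f(\cdot,\cdot,Y,0)$. Under $\Q^\theta$, $Y$ solves a BSDE with driver $f(\cdot,\cdot,y,0)$. Hence $|Y|\le e^{K_0T}(\sup|\xi|+T\sup|f(\cdot,\cdot,0,0)|)$.

Say that a bounded usc functional $u$ has property $(*)$ if the following holds. For all bounded continuous functionals $w\ge u$ and $p:\Lambda\to\R^d$, and for all $(s,\eta)$, there is $\theta$ such that
\begin{equation}\label{star}
u(s,\eta)\le\E^{\Q^\theta}\Big[\xi+\int_s^T\big(f(\cdot,\cdot,w,p)-\theta\cdot p\big)(r,X)\,dr\Big].
\end{equation}

\emph{Step 1: a subsolution $u$ with $u(T,\cdot)\le\xi$ has property $(*)$.}
Let $\ell^\theta:=f(\cdot,\cdot,w,p)-\theta\cdot p$. For a test functional $\varphi$,
\begin{align*}
\cH[\varphi]&\le\cA\varphi+f(\cdot,\cdot,w,p)+K|\Gamma(\varphi,X)-p|+K_0(\varphi-w)^+\\
&=\sup_{|\theta|\le K}(\cA^\theta\varphi+\ell^\theta)+K_0(\varphi-w)^+ .
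\end{align*}
The last term tends to $0$ at a point where $\varphi$ touches $u$. So $u$ is a subsolution of a Bellman equation, and \eqref{star} follows from Theorem \ref{main} and Lemma \ref{girsanov}.

\emph{Step 2: property $(*)$ implies $u\le Y$.}
Let $\Delta(s):=\sup_{\Lambda^s}(u-Y)^+$, which is bounded and non-increasing. Subtract \eqref{YQ}, with $t=T$, from \eqref{star}. This gives
\begin{align*}
(u-Y)(s,\eta)&\le\E^{\Q^\theta}\int_s^T\big(K_0(w-Y)^++2K|p-Z|\big)(r,X)\,dr\\
&\le K_0\int_s^T\Delta(r)dr+C\big\|\,(w-u)+|p-Z|\,\big\|_{L^2(\bar\P^{s,\eta})},
\end{align*}
where $C$ does not depend on $w$, $p$ or $\theta$. We let $w$ decrease to $u$. We let $p$ tend to $Z$ in $L^2(\bar\P^{s,\eta})$, a space in which bounded continuous functionals are dense. We obtain $\Delta(s)\le K_0\int_s^T\Delta(r)dr$, so $\Delta=0$.

The comparison principle follows. If $u(T,\cdot)\le v(T,\cdot)$, we insert a continuous $\xi$ between them. Steps 1 and 2 and the symmetry then give $u\le Y\le v$.

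\emph{Step 3: $Y$ is continuous.}
Let $Y^*$ be its usc envelope, and let $w\ge Y^*$ and $p$ be as in $(*)$. Take $\theta:=K(Z-p)/|Z-p|$, with $0/0=0$. Then
\begin{equation}\label{theta}
\hat f-\theta\cdot Z\le f(\cdot,\cdot,w,p)-\theta\cdot p .
\end{equation}
By \eqref{YQ}, $Y$ satisfies \eqref{star} at every point. Choose $(s_n,\eta_n)\to(s,\eta)$ with $Y(s_n,\eta_n)\to Y^*(s,\eta)$. Lemma \ref{compact}, applied to the family $L^\theta$, shows that $Y^*$ satisfies \eqref{star} at $(s,\eta)$. By Step 2, $Y^*\le Y$. So $Y$ is usc, and by symmetry it is lsc.

\emph{Step 4: $Y$ is a viscosity solution.}
Let $\varphi$ touch $Y$ from above at $(s,\eta)$. Inequality \eqref{theta} also holds with $w=\varphi$, $p=\Gamma(\varphi,X)$ and the corresponding $\theta$. Combining it with \eqref{YQ} and \eqref{dynkin} gives
\[
\E^{\Q^\theta}\int_s^t\cH[\varphi](r,X)\,dr\ge0\qquad\text{for all }t>s .
\]
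Almost surely $(r,X^r)\to(s,\eta)$ for $d_\infty$ as $r\downarrow s$. Dividing by $t-s$ and using Fatou's lemma, we get $\limsup\cH[\varphi]\ge0$. The supersolution property follows by symmetry.
\end{proof}

\subsection{Bellman equations}

We return to a general set $A$. Assume that the martingale problem for $L^a$ is well posed for each fixed $a$, and call its solutions $\P^{s,\eta,a}$. Let $\xi\in C_b(\Omega)$ and $t_k:=kT2^{-n}$. Put $W_n(T,\cdot):=\xi$ and, for $s\in[t_k,t_{k+1})$,
\begin{equation}\label{Wn}
W_n(s,\eta):=\max_{a\in A}\E^{s,\eta,a}\Big[W_n(t_{k+1},X)+\int_s^{t_{k+1}}\ell^a(r,X)\,dr\Big].
\end{equation}
By Lemma \ref{compact}, $\P^{s,\eta,a}$ is continuous in $(s,\eta,a)$. Backward induction then shows that $W_n$ is continuous. For $s<t_{k+1}$ this uses the absence of a jump at $t_{k+1}$, and as $s\uparrow t_{k+1}$ it uses \eqref{small}. By conditioning, $W_n\le W_{n+1}$. By concatenating Borel maximizers, $W_n\le V^\xi$. We call $W^\xi:=\lim_nW_n\le V^\xi$ the value over step controls.

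\begin{theorem}\label{gap}
Assume Hypothesis \ref{H}, and that the martingale problem for each $L^a$ is well posed. Then $W^\xi$ is the smallest supersolution $v$ of \eqref{bell} with $v(T,\cdot)\ge\xi$. The comparison principle holds if and only if $V^\xi=W^\xi$ for every $\xi\in C_b(\Omega)$. In that case this functional is the unique viscosity solution with terminal value $\xi$.
\end{theorem}

\begin{proof}
Let $v$ be a supersolution with $v(T,\cdot)\ge\xi$. For each $a$, the functional $-v$ is a subsolution of $Du+L^au-\ell^a=0$. By Theorem \ref{main},
\begin{equation}\label{super}
v(s,\eta)\ge\E^{s,\eta,a}\Big[v(t,X)+\int_s^t\ell^a(r,X)\,dr\Big]\qquad\text{for all }t\ge s.
\end{equation}
Backward induction in \eqref{Wn} gives $v\ge W_n$, so $v\ge W^\xi$.

The functional $W^\xi$ is bounded and lsc. By conditioning and monotone convergence, it satisfies \eqref{super} for every dyadic time $t>s$. Let $\varphi$ touch it from below at $(s,\eta)$. By item 3 of Definition \ref{test} and Hypothesis \ref{H}, $\cA^a\varphi+\ell^a$ converges to a limit $h(a)$ as $(t',\omega')\to(s,\eta)$ with $t'>s$, uniformly in $a$. From \eqref{super} and \eqref{dynkin} we get $h(a)\le0$ for each $a$. Hence $\liminf\cH[\varphi]\le\sup_ah(a)\le0$, and $W^\xi$ is a supersolution.

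If comparison holds, Corollary \ref{largest} gives $V^\xi\le W^\xi$, and hence equality. Conversely, assume equality for all $\xi$. Given $u$ and $v$, insert a continuous $\xi$ between their terminal values. Then $u\le V^\xi=W^\xi\le v$.
\end{proof}

\begin{hypothesis}\label{Hlip}
There are a $\sigma$-finite measure $\nu$ on a Polish space $E$, and bounded continuous maps $\beta,\sigma,\gamma$ from $\Lambda\times A$ into $\R^d$, $\R^{d\times d}$ and $L^2(\nu;\R^d)$ respectively. They are Lipschitz in $\omega$ for $\|\cdot\|$, uniformly in $(t,a)$, and with $x=\omega_t$,
\begin{align*}
L^ag={}&\beta\cdot\nabla g(x)+\tfrac12{\rm Tr}(\sigma\sigma^\intercal\nabla^2g(x))\\
&+\int_E\big(g(x+\gamma(e))-g(x)-\gamma(e)\cdot\nabla g(x)\big)\nu(de).
\end{align*}
\end{hypothesis}

This implies Hypothesis \ref{H}. The functions $\ell$ and $\xi$ are still only bounded and continuous.

\begin{theorem}\label{lip}
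Under Hypothesis \ref{Hlip}, the comparison principle holds for \eqref{bell}. For every $\xi\in C_b(\Omega)$, $V^\xi$ is continuous and is the unique viscosity solution with terminal value $\xi$.
\end{theorem}

\begin{proof}
Choose a Borel map $I:\cP(A)\times[0,1]\to A$ such that $I(m,\cdot)$ has law $m$ under Lebesgue measure. Let $(\P,m)\in\cK(s,\eta)$. Put $a_r(y):=I(m(r,X),y)$, where we take the predictable version of $m(r,X)$.

We apply the representation theorems \cite[Theorem 8.2]{DZ} and \cite[Theorem II.7.4]{IW}. On an extension of the space, there are an $\R^d$-valued white noise $B$ on $[s,T]\times[0,1]$ and a compensated Poisson measure $\tilde N$ with intensity $dr\,dy\,\nu(de)$ such that
\begin{equation}\label{sde}
dX_r=\int_0^1\beta\,dy\,dr+\int_0^1\sigma\,B(dr,dy)+\int_{[0,1]\times E}\gamma(e)\,\tilde N(dr,dy,de).
\end{equation}
The coefficients are evaluated at time $r$, on the path stopped strictly before $r$, and at $a_r(y)$. For any predictable $a_r(y)$, Picard iteration shows that \eqref{sde} has a unique solution. When $m$ is constant, that solution is a fixed measurable function of the noises. So the martingale problem for $L^m$ is well posed for every constant $m\in\cP(A)$, on every time horizon.

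Let $v$ be a supersolution with $v(T,\cdot)\ge\xi$. For constant $m$, the functional $-v$ is a subsolution of $Du+L^mu-\ell^m=0$. By Theorem \ref{main}, \eqref{super} therefore holds with $m$ in place of $a$.

Approximate $a_r(y)$, in measure for $dr\,dy\,d\P$, by predictable processes $a^n_r(y)$ that are constant in $r$ on the intervals of a finite partition of $(s,T]$. Let $X^n$ solve \eqref{sde} with $a^n$. Doob's inequality, Gronwall's lemma and the continuity in $a$ give $\E\|X^n-X\|^2\to0$. On each interval of the partition, conditionally on the past, $X^n$ solves the martingale problem for a constant $m$, namely the law of $y\mapsto a^n_r(y)$. Applying \eqref{super} on each interval gives
\[
v(s,\eta)\ge\E\Big[\xi(X^n)+\int_s^T\!\!\int_0^1\ell\big(r,X^n,a^n_r(y)\big)\,dy\,dr\Big].
\]
The right-hand side converges to $\E^\P[\xi+\int_s^T\ell^mdr]$. Hence $v\ge V^\xi$. Taking $v=W^\xi$ gives $W^\xi=V^\xi$, and Theorem \ref{gap} concludes.
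\end{proof}

\subsection{Markovian equations}

Suppose that the triplet, $\ell$ and $f$ depend on $(t,\omega)$ only through $(t,\omega_t)$. Both operators then have the form
\[
\cH[\varphi](t,\omega)=D\varphi(t,\omega)+H(t,\omega_t,\varphi_{t,\omega}),
\]
where $H$ is continuous on $[0,T]\times\R^d\times C^2_b(\R^d)$. A bounded usc function $U$ on $[0,T]\times\R^d$ is a subsolution \emph{in the usual sense} if
\[
\partial_t\psi(t,x)+H(t,x,\psi(t,\cdot))\ge0
\]
whenever $\psi\in C^{1,2}_b$, $U\le\psi$ everywhere, $U(t,x)=\psi(t,x)$ and $t<T$. Supersolutions are defined symmetrically.

\begin{proposition}\label{markov}
If $U$ is a subsolution (resp.\ supersolution) in the usual sense, then $u(t,\omega):=U(t,\omega_t)$ is one in the sense of Definition \ref{visc}. Hence the comparison principles of Theorems \ref{linear}, \ref{semilinear} and \ref{lip} hold for Markovian equations in the usual sense.
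\end{proposition}

\begin{proof}
We treat subsolutions, the other case being symmetric. Let $\varphi$ touch $u$ from above at $(t,\omega)$. Put $x:=\omega_t$ and $g:=\varphi_{t,\omega}$, and fix $\eps>0$. For $r\ge t$ and $y\in\R^d$,
\[
U(r,y)\le g(y)+\int_t^rD\varphi\big(q,\omega+(y-x)\one_{[t,\infty)}\big)dq\le g(y)+(r-t)h(r,y),
\]
where $h(r,y):=D\varphi(t,\omega)+\eps+C\big((r-t)^2+\rho(|y-x|)\big)$ and $C$ is large. Here we used that $D\varphi$ is bounded and $d_\infty$-continuous. Define
\[
\psi(r,y):=g(y)+(r-t)h(r,y)+(r-t)^2+M\rho(|y-x|/R).
\]
Choose $M$, independently of $R$, so that $\psi\ge U+1$ whenever $|y-x|\ge R$. By \eqref{epsR}, we can then choose $R$ so that $H(t,x,\psi(t,\cdot))\le H(t,x,g)+\eps$.

On $[t,T]\times\R^d$, the function $U-\psi$ has a strict maximum, equal to $0$, at $(t,x)$. Let $(t_j,x_j)$ maximize $U-\psi-j((t-r)^+)^2$ over $[0,T]\times\R^d$. By upper semicontinuity, $(t_j,x_j)\to(t,x)$ and $c_j:=(U-\psi)(t_j,x_j)\to0$ as $j\to\infty$. The penalty has a non-positive time derivative, so for large $j$
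\[
\partial_t\psi(t_j,x_j)+H(t_j,x_j,\psi(t_j,\cdot)+c_j)\ge0 .
\]
In the limit we obtain $\cH[\varphi](t,\omega)\ge-2\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{example}\rm
Under Hypothesis \ref{H}, comparison holds for $\partial_tU+LU+\ell=0$ in each of the following cases. Neither assumes a L\'evy--It\^o structure or a Lipschitz condition.
\begin{enumerate}
\item $c$ is continuous and positive definite, and $\int_B\rho(|z|)F(t,x,dz)$ is continuous in $(t,x)$ for every Borel set $B$. The martingale problem is well posed by \cite{Str}.
\item $d=1$ and $L=-(-\Delta)^{\alpha(x)/2}$, where $\alpha$ is Dini continuous and takes values in a compact subset of $(0,2)$. The martingale problem is well posed by \cite{Bass}.
\end{enumerate}
\end{example}

\appendix
\section{Appendix: some technicalities}

We smooth running maxima with the following variant of the function used in \cite{Zhou}. For $k,y\ge0$ let
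\[
\vartheta(k,y):=y^3+\frac{\big((k^3-y^3)^+\big)^3}{3k^6},
\]
where the second term is $0$ if $k=0$. This function is homogeneous of degree $3$ and $C^2$ away from the origin. It is therefore $C^2$ on the closed quadrant. It is non-decreasing in $y$, and
\[
\tfrac13(k\vee y)^3\le\vartheta(k,y)\le(k\vee y)^3 .
\]
The values of $\vartheta$, $\partial_y\vartheta$ and $\partial_y^2\vartheta$ do not change when $k$ is replaced by $k\vee y$.

By the \emph{flat extension} of $(t,\omega)\in\Lambda$ by $\eps$ we mean the point $(t+\eps,\omega)$.

\begin{lemma}\label{soft}
Let $\lambda\ge0$, and let $g\in C^2_b(\R^d)$ take values in $[0,1]$. Let $k^-$ and $j$ be Borel functionals on $\Lambda^s$ with values in $[0,1]$ and constant sections. Put $N:=j\,g(\omega_t)$ and $k:=k^-\vee N$. Assume the following.
\begin{enumerate}
\item $k$, $N$, $j\nabla g(\omega_t)$ and $j\nabla^2g(\omega_t)$ are $d_\infty$-continuous.
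\item Flat extension by $\eps$ multiplies $N$ and $j\nabla g(\omega_t)$ by $e^{-\lambda\eps}$. Either it always leaves $k$ unchanged, or it always multiplies $k$ by $e^{-\lambda\eps}$.
\item $k^-$ and $j$ have limits as $(t',\omega')\to(t,\omega)$ for $d_\infty$ with $t'>t$.
\end{enumerate}
Then $\Theta:=\vartheta(k,N)$ belongs to $\cT^s$, and $k^3/3\le\Theta\le k^3$. In the first case of item 2 we have $D\Theta\le0$, and in the second $D\Theta=-3\lambda\Theta$. Each section of $\Theta$ has oscillation at most $Cj$. Its first two derivatives are bounded by $Cj\sup(|\nabla g|+|\nabla g|^2+|\nabla^2g|)$. The constant $C$ is universal.
\end{lemma}

\begin{proof}
The section is $x\mapsto\vartheta(k^-,jg(x))$. This gives the bounds, and item 3 of Definition \ref{test}. Moreover
\[
\nabla\Theta=\partial_y\vartheta(k,N)\,j\nabla g,\qquad
\nabla^2\Theta=\partial_y^2\vartheta(k,N)\,j\nabla g\otimes j\nabla g+\partial_y\vartheta(k,N)\,j\nabla^2g ,
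\]
and these are $d_\infty$-continuous. In the first case $D\Theta=-\lambda N\partial_y\vartheta(k,N)\le0$. In the second case $D\Theta=-3\lambda\Theta$, by homogeneity. Since $\partial_y\vartheta$ is Lipschitz on $[0,1]^2$, $\nabla\Theta$ is Lipschitz along flat extensions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauge}]
We construct a slightly more general family. For $R\ge1$ and $\lambda\ge0$, take $g(x):=\rho(|x-\eta_s|/R)$, $j:=e^{-\lambda(t-s)}$ and
\[
k(t,\omega):=\sup_{q\ge0}e^{-\lambda(q-s)^+}\rho(|\omega_q-\eta_q|/R).
\]
Let $k^-$ be the same supremum over $q<t$; an empty supremum is $0$. Since $\omega$ is stopped at $t$, we have $k=k^-\vee N$. The functional $k$ is $d_\infty$-Lipschitz and is unchanged by flat extension. For $t'>t$, the value $k^-(t',\omega')$ lies between $k(t,\omega')$ and $k(t',\omega')$, so it tends to $k(t,\omega)$.

Lemma \ref{soft} and \eqref{epsR} now give $G_{R,\lambda}:=\vartheta(k,N)\in\cT^s$ with
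\begin{equation}\label{GRl}
G_{R,\lambda}(s,\eta)=0,\qquad G_{R,\lambda}\ge\tfrac13k^3,\qquad\cA^aG_{R,\lambda}\le C\eps_Re^{-\lambda(t-s)} .
\end{equation}
The functional $G:=G_{1,0}$ has all the properties stated in Lemma \ref{gauge}.
\end{proof}

The next lemma provides the supersolutions that detect two moves in a short time.

\begin{lemma}\label{twomoves}
Let $g_1,g_2,g_3\in C_c^\infty(\R^d)$ take values in $[0,1]$, and suppose that the support of $g_2$ is disjoint from those of $g_1$ and $g_3$. For each $\lambda\ge1$ there is a non-negative $\Phi\in\cT^s$ such that $\cA^a\Phi\le0$ for all $a$, $\Phi(s,\cdot)\le C\lambda^{-1/3}$, and
\[
\Phi(T,\omega)\ge\tfrac13\Big(\sup_{s\le q\le q'\le q''\le T}g_1(\omega_q)g_2(\omega_{q'})g_3(\omega_{q''})e^{-\lambda(q''-q)}\Big)^3 .
\]
The constant $C$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
For $(t,\omega)\in\Lambda^s$ define
\begin{align*}
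k_1&:=\sup_{s\le q\le t}g_1(\omega_q)e^{-\lambda(t-q)},\\
k_2&:=\sup_{s\le q\le q'\le t}g_1(\omega_q)g_2(\omega_{q'})e^{-\lambda(t-q)},\\
k_3&:=\sup_{s\le q\le q'\le q''\le t}g_1(\omega_q)g_2(\omega_{q'})g_3(\omega_{q''})e^{-\lambda(q''-q)} .
\end{align*}
Let $k_i^-$ be the same suprema with all times strictly less than $t$. These are Borel functionals, and the $k_i^-$ have constant sections. We check the assumptions of Lemma \ref{soft}.

Since $\omega$ is stopped at $t$, the constraint that the times be at most $t$ can be dropped in each $k_i$, provided we write $(t-q)^+$ for $t-q$. Hence each $k_i$ is $d_\infty$-Lipschitz. For $t'>t$ we have
\[
e^{-\lambda(t'-t)}k_i(t,\omega')\le k_i^-(t',\omega')\le k_i(t',\omega'),
\]
which gives item 3.

Put $N_2:=k_1^-g_2(\omega_t)$ and $N_3:=k_2^-g_3(\omega_t)$. Separating the terms whose last time is $t$, and using $g_1g_2=g_2g_3=0$, we find
\[
k_1=k_1^-\vee g_1(\omega_t),\qquad k_2=k_2^-\vee N_2,\qquad k_3=k_3^-\vee N_3 .
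\]
In particular $k_1^-=k_1$ when $\omega_t$ lies in the support of $g_2$, and $k_2^-=k_2$ when $\omega_t$ lies in the support of $g_3$. This gives item 1.

Flat extension by $\eps$ multiplies $k_2$ by $e^{-\lambda\eps}$ and leaves $k_3$ unchanged. When $\omega_t$ lies in the support of $g_2$, it also multiplies $k_1$ by $e^{-\lambda\eps}$. This gives item 2.

So $\Theta_2:=\vartheta(k_2,N_2)$ and $\Theta_3:=\vartheta(k_3,N_3)$ belong to $\cT^s$. They vanish at time $s$, and
\[
\cA^a\Theta_2\le-\lambda k_2^3+C,\qquad\cA^a\Theta_3\le Ck_2 ,
\]
with $C$ independent of $\lambda$. Let $\eps:=\lambda^{-1/3}$. Maximizing over $k_2\ge0$ gives
\[
\cA^a(\Theta_3+\eps\Theta_2)\le Ck_2-\eps^{-2}k_2^3+C\eps\le C'\eps .
\]
We take $\Phi:=\Theta_3+\eps\Theta_2+C'\eps(T-t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barriers}]
The family $(\Phi_j)$ consists of the following functionals, for positive integers $R$ and $\lambda$:
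\begin{enumerate}
\item $G_{R,0}+C\eps_R(T-t)$, with $C$ as in \eqref{GRl};
\item $G_{1,\lambda}+C\eps_1\lambda^{-1}e^{-\lambda(t-s)}$;
\item the functionals of Lemma \ref{twomoves}, where the $g_i$ range over a countable set of bump functions. For each rational $x$ and rational $\delta>0$, this set contains a function equal to $1$ on $B(x,\delta/8)$ and supported in $B(x,\delta/4)$.
\end{enumerate}
They are non-negative and satisfy $\cA^a\Phi_j\le0$. Assume \eqref{barr}. By Markov's inequality, the first two kinds give, for each $\delta>0$,
\begin{align}
\limsup_n\P_n(\|X-\eta\|\ge R)&\le C\eps_R,\label{t1}\\
\limsup_n\P_n(\|X^{s+1/\lambda}-\eta\|\ge\delta)&\le C_\delta/\lambda .\label{t2}
\end{align}

Let $E_{\lambda,\delta}$ be the event that there are $s\le q\le q'\le q''\le T$ with
\[
q''-q\le1/\lambda\qquad\text{and}\qquad|X_{q'}-X_q|\wedge|X_{q''}-X_{q'}|\ge\delta .
\]
Fix $R$ and a rational $\delta$. Cover the ball of radius $R$ by finitely many balls $B(x,\delta/8)$ with rational centres. On $E_{\lambda,\delta}\cap\{\|X\|\le R\}$, the points $X_q$, $X_{q'}$, $X_{q''}$ lie in three of these balls, and consecutive centres are at distance at least $3\delta/4$. The corresponding bump functions satisfy the assumption of Lemma \ref{twomoves}, and $\Phi(T,X)\ge e^{-3}/3$. There are finitely many such triples, so
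\begin{equation}\label{t3}
\limsup_n\P_n\big(E_{\lambda,\delta}\cap\{\|X\|\le R\}\big)\le C_{R,\delta}\,\lambda^{-1/3}.
\end{equation}

We now apply the tightness criterion of \cite[Theorems 12.4 and 13.2]{Bil} on $[0,T+1]$. It requires a bound in probability on $\|X\|$, which is \eqref{t1}. It also requires that the two-increment modulus $w''(X,1/\lambda)$, and the increments near both endpoints, be small in probability as $\lambda\to\infty$, uniformly for large $n$. Triples of times with $q\ge s$ are controlled by \eqref{t3}, since paths are constant after $T$. Triples with $q<s$, and the increment near $0$, involve only times up to $s+1/\lambda$. They are controlled by \eqref{t2} and the fact that $\eta$ is cadlag. The increment near $T+1$ is zero. Hence $(\P_n)$ is tight.

Let $\P$ be a limit point. By \eqref{t2}, $\P(|X_q-\eta_q|>\delta)\le C_\delta/\lambda$ for every $q<s+1/\lambda$ that is not a fixed time of discontinuity of $\P$. By right-continuity the same bound holds for all $q\le s$. Letting $\lambda\to\infty$ gives $\P(X^s=\eta)=1$.
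\end{proof}

\end{document}
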